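\documentclass[onecolumn,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Height and shape of the finite-energy localization peak in disordered Gross--Pitaevskii lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bogoliubov--de Gennes modes of a Gross--Pitaevskii chain with weak uncorrelated disorder. To lowest order in the disorder, their localization length is known to diverge at a finite energy. We prove that the divergence is cut off, and we compute the resulting peak. It is a Lorentzian, and its height scales as the inverse fourth power of the disorder strength. The calculation uses the exact ground state and the full excitation equations. It holds, with error bounds, for every ratio of interaction to hopping and every bounded disorder distribution. For strong interaction $ga$ and box disorder of width $W$, the maximal localization length is asymptotically $(7680/7)(ga/W)^4$. We extend the quartic law to all finite-range nonnegative hoppings with a single propagating channel.
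\end{abstract}
\maketitle

\section{Introduction}

Ultracold gases in optical potentials give direct access to Anderson localization \cite{Billy,Roati} and to the way interactions modify it. A repulsive condensate screens the disorder. Its small oscillations, the Bogoliubov--de Gennes (BdG) modes, therefore move in a medium that depends nonlinearly and nonlocally on the bare potential. In one dimension their localization has been analyzed for long waves \cite{Bilas,Gurarie}, and in the continuum also for short waves and beyond the lowest order in the disorder \cite{Lugan07,Lugan11}.

A lattice adds a new effect. Kati, Fistul, Cherny, and Flach \cite{Kati} found a side peak in the localization length $\xi$ of the BdG modes of the Gross--Pitaevskii (GP) chain. For an interaction energy $ga$ much larger than the hopping $J$ and the disorder width $W$, they derived
\begin{equation}\label{eq:kati}
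\xi=\frac{96g^2a^2}{W^2}\,\frac{4-E}{E(2-E)^2},\qquad E\simeq\frac{\lambda^2}{2gaJ},
\end{equation}
where $\lambda$ is the mode energy. This expression diverges at $E=2$. The first-order scattering vertex for arbitrary $ga/J$ had been obtained by Gaul and M\"uller \cite{GM}. Gaul, Lugan, and M\"uller \cite{GLM} used it to compute localization lengths in the Born approximation, and Eq.~(\ref{eq:kati}) is the strong interaction limit of their single-channel formula. These results locate the energy at which single backscattering vanishes. They do not give the value of $\xi$ there.

Fourth-order expansions of $1/\xi$ are available for Schr\"odinger equations with prescribed correlated potentials \cite{Tessieri,Gurevich,Lugan09,Vanoni}. Quartic rates have also been computed for specially designed chains \cite{Zhao,Sedrakyan}. These calculations do not cover the GP problem, in which the nonlinear response of the condensate and an evanescent BdG channel both contribute at the required order. In addition, for strong interactions the peak approaches the band center, where nondegenerate perturbation theory is known to fail \cite{KW}. The rigorous expansions for mixing potentials \cite{CS,SSB} stop at second order, and their error terms are larger than the quantity sought.

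Here we compute $\xi$ across the peak, with proofs. The main result, Theorem~\ref{th:main}, is a single formula whose \emph{relative} error remains small where the Born term vanishes. It yields the height, width, and position of the peak for every interaction strength. It also shows that there is no band center anomaly at the peak.

Section II defines the model and Sec.~III constructs its ground state. Section IV contains the results on the excitations, and Sec.~V concludes. The longer proofs are in the appendices.

\section{The Model}

The GP chain has the Hamiltonian
\begin{equation}\label{eq:H}
\mathcal H=\sum_\ell\Big[\frac g2|\psi_\ell|^4+\epsilon_\ell|\psi_\ell|^2-J(\psi_\ell\bar\psi_{\ell+1}+\bar\psi_\ell\psi_{\ell+1})\Big],\qquad g,J>0,
\end{equation}
where a bar denotes complex conjugation. We take the thermodynamic limit at a fixed chemical potential $\mu>-2J$ and set
\begin{equation}
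\nu=\mu+2J,\qquad s=\frac{J}{2\nu},\qquad v_\ell=\frac{\epsilon_\ell}{\nu}=\eta\,\omega_\ell .
\end{equation}
The $\omega_\ell$ are independent, identically distributed, and bounded. They have mean $0$, variance $1$, and third and fourth moments $m_3$ and $m_4$. The disorder average is written $\EE$. The small parameter is $\eta$. For the box distribution on $[-W/2,W/2]$ used in Ref.~\cite{Kati},
\begin{equation}\label{eq:box}
\eta=W/(\sqrt{12}\,\nu),\qquad m_3=0,\qquad m_4=9/5 .
\end{equation}
The kinetic operator is $(Kf)_\ell=2f_\ell-f_{\ell+1}-f_{\ell-1}$, with symbol $e(k)=2-2\cos k$.

We fix an arbitrary $s_0>0$ and let $0<s\le s_0$. Constants denoted by $C$, or implied by $O(\cdot)$, may depend on $s_0$, on the law of $\omega_\ell$, and on the momentum interval $I$ chosen below. They do not depend on $\eta$ or $s$. All estimates are thus uniform in the strong interaction limit $s\to0$. We write $x\asymp y$ if $C^{-1}y\le x\le Cy$.

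\section{Ground state properties}

Write the ground state as $\psi_\ell=\sqrt{\nu/g}\,u_\ell e^{-i\mu t}$ with $u_\ell>0$. The stationary GP equation is
\begin{equation}\label{eq:GP}
u^3-u+vu+2sKu=0 .
\end{equation}
We need to control how $u_\ell$ depends on distant values of $v$. Let $\|f\|=\sup_\ell|f_\ell|$ and $\|f\|_\alpha=\sup_\ell e^{-\alpha|\ell|}|f_\ell|$, and let $X_\alpha$ be the space of sequences with $\|f\|_\alpha<\infty$.

Call a function $f(v)$ \emph{quasilocal} if it is bounded and analytic on a ball $\|v\|<t_0$ of complex sequences, and if on this ball
\begin{equation}\label{eq:ql}
|f(v)-f(v')|\le C\|v-v'\|_\alpha .
\end{equation}
The positive constants $t_0$ and $\alpha$ will be decreased finitely many times. We write $f_\ell$ for $f$ evaluated on the shifted sequence $(v_{j+\ell})_j$. Quasilocality is preserved by sums, products, analytic functions, fixed shifts, and the conjugation $f\mapsto\overline{f(\bar v)}$.

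Cauchy's estimates, applied to the derivative of $f$, have two consequences. First, the Taylor coefficients of $v_i$ and $v_iv_j$ are $O(e^{-\alpha|i|})$ and $O(e^{-\alpha\max(|i|,|j|)})$. Second, the remainder $f^{(\ge3)}$ after the quadratic term satisfies
\begin{equation}\label{eq:rem}
|f^{(\ge3)}(v)|\le Ct^3,\qquad |f^{(\ge3)}(v)-f^{(\ge3)}(v')|\le Ct^2\|v-v'\|_\alpha
\end{equation}
whenever $\|v\|,\|v'\|\le t\le t_0/2$.

\begin{lemma}\label{lem:gs}
For small $\|v\|$, Eq.~(\ref{eq:GP}) has a unique solution uniformly close to $1$, and $u_0$ is quasilocal. For real $v$ this solution is the limit of the ground states of large rings. The norm density $a$ satisfies $ga=\nu[1+O(\eta^2)]$.
\end{lemma}

\begin{proof}
With $u=1+y$, Eq.~(\ref{eq:GP}) reads
\begin{equation}\label{eq:fix}
y=-\tfrac12(1+sK)^{-1}\big[v(1+y)+3y^2+y^3\big].
\end{equation}
The symbol $1/[1+se(k)]$ is analytic and bounded in a strip, uniformly in $s\le s_0$. Hence $(1+sK)^{-1}$ has an exponentially decaying kernel, and it is bounded in both $\|\cdot\|$ and $\|\cdot\|_\alpha$ for small $\alpha$. For small $\|v\|$, the right side of Eq.~(\ref{eq:fix}) maps a small $\|\cdot\|$-ball into itself and is a contraction there in both norms. The fixed point is analytic in $v$, commutes with shifts, and obeys $\|y(v)-y(v')\|_\alpha\le C\|v-v'\|_\alpha$.

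A periodic $v$ gives a periodic positive $u$, which solves the problem on a ring. At given densities $|\psi_\ell|^2$, the function $\mathcal H-\mu\sum_\ell|\psi_\ell|^2$ is smallest when all phases agree, and it is then strictly convex in the densities. A positive solution is therefore the ground state. Convergence for large rings follows from Eq.~(\ref{eq:ql}). Finally, $ga=\nu\,\EE u_0^2$, and the term linear in $v$ has zero mean.
\end{proof}

The excitations depend on the ground state through the two fields
\begin{equation}
V=-\frac{Ku}{u},\qquad U=u^2-1+sV=-v+3sV .
\end{equation}
Here $V+2$ is the correlation field $\zeta$ of Ref.~\cite{Kati}. The first-order part of $u$ is $x=-\frac12(1+sK)^{-1}v$. By Eq.~(\ref{eq:fix}), the second-order part is $(1+sK)^{-1}(s\,xKx-x^2/2)$. The first two orders of $V$ and $U$ are therefore
\begin{equation}\label{eq:UV}
V^{(1)}=-Kx,\quad U^{(1)}=(2-sK)x,\quad V^{(2)}=(1+sK)^{-1}\big[xKx+\tfrac12K(x^2)\big],\quad U^{(2)}=3sV^{(2)} .
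\end{equation}

\section{Elementary excitations}

Let $S$ and $D$ be the sum and the difference of the two BdG amplitudes. They obey \cite{Kati}
\begin{equation}\label{eq:BdG}
\lambda D=J(K+V)S,\qquad \lambda S=\big[J(K+V)+2\nu u^2\big]D .
\end{equation}
This is a two-channel tight-binding equation with a real symmetric on-site matrix. Its $4\times4$ transfer matrices are symplectic, so the Lyapunov exponents are $\pm\gamma_1,\pm\gamma_2$ with $\gamma_1\ge\gamma_2\ge0$. As in Refs.~\cite{Kati,GLM}, the localization length is defined by $\xi=1/\gamma_2$.

We label the energy by the momentum $q\in(0,\pi)$ of the clean chain:
\begin{equation}\label{eq:disp}
\lambda^2=2\nu J\,E(1+sE),\qquad E=e(q),\qquad c=(1+2sE)\,e'(q).
\end{equation}
Eliminating $D$ gives $(1+sK+U)(K+V)S=E(1+sE)S$. Equivalently,
\begin{equation}\label{eq:S}
(K-E)BS+PS=0,\qquad B=1+sE+sK,\qquad P=UK+(1+sK)V+UV .
\end{equation}
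From now on $q$ lies in a fixed closed interval $I\subset(0,\pi)$. The invertible factor $B$ describes the evanescent channel. This channel can be eliminated exactly, as shown in Appendix~\ref{app:red}.

\begin{lemma}\label{lem:red}
For small $\|v\|$, Eq.~(\ref{eq:S}) has exactly one solution in $X_\alpha$ for each pair $(S_0,S_{-1})$. It satisfies $(S_{\ell+1},S_\ell)^{\mathsf T}=T_\ell\,(S_\ell,S_{\ell-1})^{\mathsf T}$ with a quasilocal $2\times2$ matrix $T$. For $v=\eta\omega$ and small $\eta$, the largest Lyapunov exponent of the matrices $T_\ell/\sqrt{\det T_\ell}$ equals $1/\xi$.
\end{lemma}

\subsection{Reflection amplitudes}

Single backscattering is governed by
\begin{equation}\label{eq:Gamma}
\Gamma=\frac{(1+2sE)\,e(2q)-2E}{2[1+s\,e(2q)]} .
\end{equation}
This is $\lambda/J$ times the vertex in Eq.~(4) of Ref.~\cite{GLM}. Since $e(2q)=E(4-E)$, it vanishes when $(4-E)(1+2sE)=2$. There is exactly one root inside the band,
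\begin{equation}\label{eq:Estar}
E_*=e(q_*)=2+\frac{16s}{1+\sqrt{1+64s^2}},\qquad\text{and}\qquad \Gamma=-\frac{E\,(sE+1/E_*)}{1+s\,e(2q)}\,(E-E_*) .
\end{equation}
We choose $I$ so that its interior contains $q_*$ for all $s\in[0,s_0]$. On $I$ we have $|\Gamma|\asymp|q-q_*|$.

At $q_*$, reflection starts at second order in $v$. It is described by the function
\begin{equation}\label{eq:h}
h(k)=\frac{E_*}{4[1+se(k-q_*)][1+se(k+q_*)]}\left[6-2E_*-\frac{e(k)-E_*}{4-E_*}-\frac{6-E_*}{1+sE_*+se(k)}\right]
\end{equation}
through its Fourier coefficients $h_r=\int_{-\pi}^{\pi}h(k)\cos(rk)\,dk/2\pi$. The following statement is proved in Appendix~\ref{app:refl}.

\begin{lemma}\label{lem:refl}
Let $v$ be real and small, with a fixed finite support. A wave $e^{iq\ell}$ incident from the left has the transmission and reflection amplitudes
\begin{equation}\label{eq:first}
\mathcal T=1+\frac{iE}{c}\sum_\ell v_\ell+O(\|v\|^2),\qquad \mathcal R=-\frac{i\Gamma}{c}\sum_\ell e^{2iq\ell}v_\ell+O(\|v\|^2).
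\end{equation}
At $q=q_*$,
\begin{equation}\label{eq:second}
\mathcal R=-\frac ic\sum_{\ell,m}h_{\ell-m}\,e^{iq(\ell+m)}v_\ell v_m+O(\|v\|^3).
\end{equation}
The constants in these two equations may depend on the support. Moreover, $\sum_{r\ge1}h_r^2$ is bounded away from zero for $s\in[0,s_0]$.
\end{lemma}

\subsection{Localization length across the side peak}

Define
\begin{equation}\label{eq:Lambda}
\Lambda=(m_4-1-m_3^2)\,h_0^2+4\sum_{r\ge1}h_r^2=(m_4-3-m_3^2)\,h_0^2+\frac1\pi\int_{-\pi}^\pi h(k)^2\,dk .
\end{equation}
We have $m_4-1-m_3^2=\EE(\omega_0^2-1-m_3\omega_0)^2\ge0$. By Lemma~\ref{lem:refl}, $\Lambda$ is therefore bounded away from zero for every disorder distribution.

\begin{theorem}\label{th:main}
For small $\eta$, uniformly in $q\in I$ and $0<s\le s_0$,
\begin{equation}\label{eq:main}
\frac1\xi=\frac{\eta^2}{2c^2}\Big[(\Gamma+\eta\,m_3h_0)^2+\eta^2\Lambda\Big]\,[1+O(\vartheta)],\qquad \vartheta=\eta+\frac{\eta^2|\Gamma|}{\eta^2+|q-\pi/2|} .
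\end{equation}
Furthermore, everywhere on $I$,
\begin{equation}\label{eq:twosided}
1/\xi\asymp\eta^2\big[(q-q_*)^2+\eta^2\big].
\end{equation}
\end{theorem}

The second term of $\vartheta$ reflects the Kappus--Wegner anomaly \cite{KW}. It can be of order one only in a window $|q-\pi/2|=O(\eta^2)$, and only if $\Gamma$ is of order one there. In the peak region $\Gamma=O(\eta)$, so $\vartheta=O(\eta)$ even when the peak covers the band center.

The proof rests on two further lemmas. For a real solution, write $S_\ell=z_\ell+\bar z_\ell$ and $S_{\ell-1}=e^{-iq}z_\ell+e^{iq}\bar z_\ell$. The unimodular matrix $T_\ell/\sqrt{\det T_\ell}$ then acts as
\begin{equation}\label{eq:z}
z_{\ell+1}=e^{i(q+\varphi_\ell)}\,\frac{z_\ell+\beta_\ell\bar z_\ell}{\sqrt{1-|\beta_\ell|^2}} .
\end{equation}
Here $\varphi$ is real, and both $\varphi$ and $\beta$ are quasilocal and vanish at $v=0$. Appendix~\ref{app:nf} brings them to the following normal form.

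\begin{lemma}\label{lem:nf}
After a quasilocal unimodular change of the variables $z_\ell$, which is the identity at $v=0$, Eq.~(\ref{eq:z}) holds with
\begin{equation}\label{eq:nf}
\varphi_\ell=\kappa v_\ell+\sum_{r\ge0}\kappa_rv_\ell v_{\ell-r}+\varphi_\ell^{(\ge3)},\qquad \beta_\ell=Av_\ell+\sum_{r\ge0}A_rv_\ell v_{\ell-r}+\beta_\ell^{(\ge3)} .
\end{equation}
The numbers $\kappa_r$, $A_r$, and $\partial_qA_r$ are $O(e^{-\alpha r})$. For all $q\in I$ we have $\kappa=E/c$ and $\bar A=i\Gamma/c$. At $q=q_*$ we have $\bar A_0=ih_0/c$, and $\bar A_r=2ih_re^{-iqr}/c$ for $r\ge1$.
\end{lemma}

Such a change of variables is bounded and has a bounded inverse, so it leaves $\xi$ unchanged. Set
\begin{equation}\label{eq:M}
M_\ell=\eta A\omega_\ell+\eta^2A_0(\omega_\ell^2-1)+\eta^2\sum_{r\ge1}A_r\omega_\ell\omega_{\ell-r},\qquad \delta=\eta|A|+\eta^2 .
\end{equation}
The disorder average is carried out in Appendix~\ref{app:av}.

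\begin{lemma}\label{lem:av}
We have $1/\xi=\frac12\EE|M_0|^2+O(\delta^2\vartheta)$. In addition, for each fixed $L$ and small $\eta$, we have $1/\xi\ge\eta^2/C_L$ whenever $|q-\pi/2|\le L\eta^2$ and $|A|\ge1/L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Independence of the $\omega_\ell$ gives
\begin{equation}
\EE|M_0|^2=\eta^2|A|^2+2\eta^3m_3\re(A\bar A_0)+\eta^4\Big[(m_4-1)|A_0|^2+\sum_{r\ge1}|A_r|^2\Big].
\end{equation}
Insert $\bar A=i\Gamma/c$ and replace each $cA_r$ by its value at $q_*$. By Lemma~\ref{lem:nf},
\begin{equation}\label{eq:EM}
\EE|M_0|^2=\frac{\eta^2}{c^2}\big[(\Gamma+\eta m_3h_0)^2+\eta^2\Lambda\big]+O\big((\eta^3|\Gamma|+\eta^4)\,|q-q_*|\big).
\end{equation}
Since $\Lambda\asymp1$, the first term is $\asymp\eta^2(\Gamma^2+\eta^2)\asymp\delta^2$. Since $|q-q_*|\asymp|\Gamma|$, the error term is $O(\eta\delta^2)$. Lemma~\ref{lem:av} now gives Eq.~(\ref{eq:main}).

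The upper bound in Eq.~(\ref{eq:twosided}) follows because $\vartheta$ is bounded. The lower bound follows wherever the relative error in Eq.~(\ref{eq:main}) is at most $1/2$. At the remaining points $\vartheta$ is bounded below. This forces $|q-\pi/2|\le L\eta^2$ and $|A|\ge1/L$ for some fixed $L$, and the second part of Lemma~\ref{lem:av} applies.
\end{proof}

By Eq.~(\ref{eq:twosided}), the largest values of $\xi$ on $I$ occur where $E-E_*=O(\eta)$. In that region $c^2=4E_*/(4-E_*)+O(\eta)$ and $\Gamma=-\Gamma_1(E-E_*)+O(\eta^2)$, with $\Gamma_1=2(1+sE_*^2)/E_*$. Up to a relative error $O(\eta)$, the peak is therefore the Lorentzian
\begin{equation}\label{eq:lor}
\xi=\frac{\xi_{\max}}{1+(E-E_{\rm p})^2/\Delta^2},\qquad
\xi_{\max}=\frac{8E_*}{(4-E_*)\Lambda\,\eta^4},\qquad
\Delta=\frac{\eta\sqrt\Lambda}{\Gamma_1},\qquad
E_{\rm p}=E_*+\frac{\eta\,m_3h_0}{\Gamma_1}.
\end{equation}
A skewed distribution thus displaces the peak on the scale of its own width. For binary disorder the first term in the definition of $\Lambda$ vanishes. Even then $\xi_{\max}$ is of order $\eta^{-4}$, because pairs of impurities still reflect.

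\subsection{Strong interaction regime}

Expanding Eqs.~(\ref{eq:Estar}) and (\ref{eq:h}) for small $s$, we find
\begin{equation}\label{eq:hsmall}
E_*=2+8s+O(s^3),\qquad h(k)=-1+6s+(\tfrac12-2s)\cos k+O(s^2).
\end{equation}
For box disorder this gives $\Lambda=\frac{21}{20}-\frac{58}{5}s+O(s^2)$. With Eqs.~(\ref{eq:box}) and (\ref{eq:lor}) and Lemma~\ref{lem:gs}, we obtain
\begin{equation}\label{eq:height}
\sup_{q\in I}\xi=\frac{7680}{7}\Big(\frac{ga}{W}\Big)^4\left[1+\frac{200}{21}\frac{J}{ga}+O\Big(\frac{W}{ga}+\frac{J^2}{g^2a^2}\Big)\right].
\end{equation}

In this regime $|\Gamma|\le C(|q-\pi/2|+s)$, so $\vartheta=O(\eta+s)$ on all of $I$. We also have $\Gamma=-\frac12E(E-E_*)$ and $c^2=E(4-E)$, each up to a factor $1+O(s)$. The term $\eta^2\Lambda$ in Eq.~(\ref{eq:main}) may be multiplied by $E^2/4=1+O(s+|E-E_*|)$ at a relative cost $O(\eta+s)$. Hence, uniformly on $I$,
\begin{equation}\label{eq:strong}
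\xi=\frac{96g^2a^2}{W^2}\;\frac{4-E}{E\Big[(E-E_*)^2+\dfrac{7W^2}{80g^2a^2}\Big]}\left[1+O\Big(\frac{W+J}{ga}\Big)\right].
\end{equation}

Equation~(\ref{eq:strong}) corrects Eq.~(\ref{eq:kati}) in two ways. The singularity becomes a peak of half-width $\sqrt{7/80}\,W/(ga)$. Its center lies at $\lambda^2/(2gaJ)\simeq2+6J/(ga)$ rather than at $2$. For $W=4J$, the case studied in Ref.~\cite{Kati}, this displacement tends to about five half-widths as $ga\to\infty$. For $g=J=1$, $W=4$, and $a=100$, the leading term of Eq.~(\ref{eq:height}) is $4.3\times10^8$ sites. This exceeds the $10^8$ transfer matrix steps used there.

The limiting values $h_0=-1$ and $h_1=1/4$ have a simple meaning. At $s=0$, the substitution $S=u\theta$ turns Eq.~(\ref{eq:S}) into a harmonic chain with spring constants $u_\ell u_{\ell+1}$, where $u_\ell=\sqrt{1-v_\ell}$. An isolated impurity changes two adjacent springs equally. As in the random dimer model \cite{Dunlap}, it is perfectly transparent at one energy, here $E=2u_\ell\simeq2-v_\ell$. This agrees with the zero of $\Gamma v_\ell+h_0v_\ell^2$. The $h_0$ term in $\Lambda$ arises because different impurities are transparent at different energies. The $h_1$ term arises because neighboring impurities share a spring.

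\subsection{Generalizations}

Reference~\cite{Kati} leaves open whether the enhancement survives on other hopping networks. Consider a chain with hopping amplitudes $Jj_m\ge0$ over the distances $m=1,\dots,R$, where $j_R>0$. Let $K$ have the symbol $e(k)=2\sum_mj_m(1-\cos mk)$, and put $\nu=\mu+2J\sum_mj_m$. Equations~(\ref{eq:GP})--(\ref{eq:Gamma}) keep their form, and $1/\xi$ is the smallest nonnegative Lyapunov exponent.

\begin{theorem}\label{th:gen}
Suppose that $e'(k)>0$ on $(0,\pi)$, and fix $s>0$. Then $\Gamma$ has a zero in $(0,\pi)$. Near each zero $q_*$, Eq.~(\ref{eq:main}) holds with $\vartheta$ replaced by $\eta+|q-q_*|$, with $h$ given by Eq.~(\ref{eq:Q}), and with $\Lambda>0$. In particular $\xi\asymp\eta^{-4}$ at $q_*$, and $\xi\le C\eta^{-4}$ in a neighborhood of $q_*$. The constants may depend on $s$ and on the $j_m$.
\end{theorem}

\begin{proof}
As $q\to0$ we have $e(2q)/e(q)\to4$, so $\Gamma>0$ for small $q$. At $q=\pi$ we have $\Gamma=-E<0$. Hence a zero exists.

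The proof of Lemma~\ref{lem:gs} is unchanged. By monotonicity, $e(k)-E=(2\cos q-2\cos k)N(k)$ with a strictly positive trigonometric polynomial $N$. Absorbing $N$ into $B$ puts Eq.~(\ref{eq:S}) in the form treated in Appendix~\ref{app:red}. Grouping $R$ sites makes Eq.~(\ref{eq:BdG}) a symmetric block tridiagonal equation with invertible off-diagonal blocks. Its exponents again come in opposite pairs, so Lemma~\ref{lem:red} holds.

Appendix~\ref{app:refl} derives Eqs.~(\ref{eq:first}) and (\ref{eq:second}) for a general symbol. It also shows that $h$ is not constant for $s>0$, so $\Lambda>0$. Appendices~\ref{app:nf} and \ref{app:av} use no further property of $K$. Finally, the error in Eq.~(\ref{eq:EM}) is $O(\delta^2|q-q_*|)$, and $\vartheta\le\eta+|\Gamma|\le\eta+C|q-q_*|$.
\end{proof}

A side peak thus exists in every chain of this class, and no tuning of the hoppings makes its height grow faster than $W^{-4}$.

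\section{Conclusion}

We have determined the localization length of BdG modes at and around the energy where single backscattering vanishes. The divergence of the Born approximation is replaced by a Lorentzian peak of width proportional to $W$ and height proportional to $W^{-4}$. The prefactors are elementary integrals. They include the nonlinear deformation of the condensate, the evanescent channel, and the third and fourth moments of the disorder. Forward scattering remains of first order at the peak. It randomizes the phase of the wave and so removes the band center anomaly.

The results are asymptotic in the ratio of disorder to interaction. They do not cover the band edges, a fragmented ground state, or lattices with several propagating channels. At finite $ga/J$, inside the narrow anomalous window at the band center, we have determined $\xi$ only up to a constant factor.

\appendix

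\section{Reduction of the transfer matrix}\label{app:red}

We prove Lemma~\ref{lem:red}. Let $\mathcal Vf$ be the solution of $(K-E)S=f$ with $S_0=S_{-1}=0$. The nonzero entries of its kernel are $\pm\sin[q(\ell-m)]/\sin q$, and
\begin{equation}
|(\mathcal Vf)_\ell|\le\frac{1}{\sin q}\sum_{|m|\le|\ell|}|f_m| .
\end{equation}
So $\mathcal V$ is bounded on $X_\alpha$ and on $X_{2\alpha}$. For small $\alpha$ the same is true of $B^{-1}$, uniformly in $s$. The operator $P$ has finite range and norm $O(\|v\|)$ on both spaces.

Let $S^0$ be the solution of $(K-E)S^0=0$ with the given values at the sites $0$ and $-1$. In $X_\alpha$, Eq.~(\ref{eq:S}) with these values is equivalent to
\begin{equation}
S=S^0-\mathcal VB^{-1}PS .
\end{equation}
For small $\|v\|$, the Neumann series gives a unique solution, which is analytic in $v$. For two potentials $v$ and $v'$,
\begin{equation}
S(v)-S(v')=-[1+\mathcal VB^{-1}P(v)]^{-1}\,\mathcal VB^{-1}\,[P(v)-P(v')]\,S(v').
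\end{equation}
Lemma~\ref{lem:gs} gives $\|[P(v)-P(v')]S\|_{2\alpha}\le C\|v-v'\|_\alpha\|S\|_\alpha$. Therefore $S_1$ is quasilocal, and so is $T$. The space $X_\alpha$ is shift invariant, so $T_\ell$ propagates the same solution at every site. All these bounds persist for complex $q$ in a small fixed neighborhood of $I$. By Cauchy's estimate, $\partial_qT$ is quasilocal as well.

Now let $v=\eta\omega$. In the variable $z$ of Eq.~(\ref{eq:z}), $T_\ell$ is within $O(\eta)$ of a rotation. The solutions in $X_\alpha$ thus grow at most like $e^{C\eta|\ell|}$ in both directions. By the two-sided Oseledets theorem \cite{Oseledets}, the full solution space is almost surely a direct sum of subspaces, one for each Lyapunov exponent $\gamma$, whose elements behave as $e^{\gamma\ell+o(|\ell|)}$ for $\ell\to\pm\infty$. Once $C\eta<\alpha$, the solutions in $X_\alpha$ are exactly the sum of the subspaces with $|\gamma|\le C\eta$.

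This sum has dimension two, and the Lyapunov spectrum is symmetric. The exponents of $T_\ell$ are therefore $\pm1/\xi$. Their sum is $\EE\ln\det T=0$, so division by $\sqrt{\det T_\ell}$ does not change them. \hfill$\square$

\section{Second-order reflection amplitude}\label{app:refl}

We prove Lemma~\ref{lem:refl}, at first for any symbol $e(k)$ allowed in Theorem~\ref{th:gen}. Put $B_0=1+2sE$, $F=e(2q)$, and $\phi_\ell=e^{iq\ell}$. Let $(f,f')=\sum_\ell f_\ell f'_\ell$, without conjugation.

The outgoing Green function of $(K-E)B$ is
\begin{equation}
\mathcal G=B_0^{-1}\big[(K-E-i0)^{-1}-sB^{-1}\big].
\end{equation}
Its kernel is $(i/c)e^{iq|\ell-m|}$ plus an exponentially decaying term. For finitely supported $v$, the coefficients of $P$ decay exponentially. The Born series $\Pi=P-P\mathcal GP+\dots$ then converges for small $v$, and
\begin{equation}
\mathcal R=-\frac ic(\phi,\Pi\phi),\qquad \mathcal T=1-\frac ic(\bar\phi,\Pi\phi).
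\end{equation}

\emph{First order.} Here $P^{(1)}=U^{(1)}K+(1+sK)V^{(1)}$. Equation~(\ref{eq:UV}) gives $(\bar\phi,P^{(1)}\phi)=-E\sum_\ell v_\ell$ and
\begin{equation}
(\phi,P^{(1)}\phi)=\big[E(2-sF)-(1+sE)F\big](\phi^2,x)=\Gamma\,(\phi^2,v).
\end{equation}
This proves Eq.~(\ref{eq:first}).

\emph{Second order.} Take $q=q_*$. Then $FB_0=2E$, and consequently $(1+4sE)/(1+sF)=B_0$. Let $X(k)=\sum_\ell x_\ell\phi_\ell e^{-ik\ell}$. We abbreviate
\begin{equation}
e=e(k),\qquad e_\pm=e(k\pm q),\qquad \Sigma=e_++e_-,\qquad B=1+sE+se .
\end{equation}
Every second-order term has the form $\int X(k)X(-k)\,(\text{kernel})\,dk/2\pi$, and the kernel may be symmetrized in $k$. When $K$ acts on $x$, it multiplies $X(k)$ by $e_-$ and $X(-k)$ by $e_+$.

The first contribution is
\begin{equation}
(\phi,P^{(2)}\phi)=(1+4sE)(\phi^2,V^{(2)})+(\phi^2,U^{(1)}V^{(1)}).
\end{equation}
By Eq.~(\ref{eq:UV}), its kernel is
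\begin{equation}\label{eq:k1}
\tfrac12B_0(\Sigma+F)-\Sigma+se_+e_- .
\end{equation}

For the second contribution, the transform of $P^{(1)}\phi$ at $k$ is $(2E-Be_-)X(k)$. The transform of $P^{(1)\mathsf T}\phi$ at $-k$ is $(2e-Be_+)X(-k)$. The first prefactor vanishes at $k=-q$ and the second at $k=q$. Both poles of $\mathcal G$ are thus cancelled, and $(\phi,P^{(1)}\mathcal GP^{(1)}\phi)$ has the regular kernel
\begin{equation}\label{eq:k2}
\frac{4Ee-B(E+e)\Sigma+B^2e_+e_-}{(e-E)B}.
\end{equation}

Subtract (\ref{eq:k2}) from (\ref{eq:k1}), using $B=B_0+s(e-E)$, and substitute $x=-\frac12(1+sK)^{-1}v$. The result is Eq.~(\ref{eq:second}) with
\begin{equation}\label{eq:Q}
h(k)=\frac{Q(k)}{4(1+se_+)(1+se_-)},\qquad Q=E+\Big(\frac{B_0}2-1\Big)\Sigma+\frac{(E+e)\Sigma-B_0e_+e_--4Ee/B}{e-E}.
\end{equation}

\emph{The function $h$ is not constant for $s>0$.} It is a rational function of $\exp(ik)$. As $\im k\to\infty$, the moduli of $e$ and $e_\pm$ are of exact order $\exp(R\,\im k)$, and $Q$ is at most of this order. So $h\to0$. On the other hand, $B$ vanishes at some complex $k$. There $e=-E-1/s$ differs from both $0$ and $E$, so $Q$ has a pole. Thus $h$ is not identically zero, and it cannot be constant.

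\emph{Nearest-neighbor hopping.} Put $d=e-E$. Then $e_+e_-=d^2$, $\Sigma=F-(E-2)d$, and $B_0=2/(4-E)$. Moreover,
\begin{equation}
\frac{(E+e)\Sigma}{d}=\frac{2EF}{d}+F-(E-2)(2E+d),\qquad \frac{4Ee}{Bd}=\frac{2EF}{d}+\frac{E(6-E)}{B}.
\end{equation}
Hence $Q=E\,[\,6-2E-d/(4-E)-(6-E)/B\,]$, which gives Eq.~(\ref{eq:h}). At $s=0$ we get $h=-1+\frac12\cos k$, which is also not constant. The sum $\sum_{r\ge1}h_r^2$ is therefore positive on $[0,s_0]$. It is continuous in $s$ by Parseval's identity, so it has a positive minimum. \hfill$\square$

\section{Normal form of the recursion}\label{app:nf}

We prove Lemma~\ref{lem:nf}. The construction applies Gordin's decomposition of a stationary sequence into a martingale difference and a telescoping term \cite{Gordin}, order by order in $v$.

Let $\chi$ (real) and $b$ be quasilocal and small. Change variables by
\begin{equation}\label{eq:change}
z_\ell\mapsto e^{i\chi_\ell}(z_\ell+b_\ell\bar z_\ell)/\sqrt{1-|b_\ell|^2}.
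\end{equation}
Equation~(\ref{eq:z}) keeps its form, with
\begin{equation}\label{eq:cob}
\varphi_\ell\mapsto\varphi_\ell+\chi_{\ell+1}-\chi_\ell+\dots,\qquad \beta_\ell\mapsto\beta_\ell+e^{-2iq}b_{\ell+1}-b_\ell+\dots .
\end{equation}
Each omitted term contains a factor $\chi$ or $b$ and at least one more factor $\chi$, $b$, $\varphi$, or $\beta$, possibly conjugated.

Let $p_\ell$ be a monomial in $v$ whose largest site index is $\ell$. For $j>0$,
\begin{equation}
e^{-2iqj}p_{\ell+j}-p_\ell=e^{-2iq}b_{\ell+1}-b_\ell\qquad\text{with}\qquad b_\ell=\sum_{n=0}^{j-1}e^{-2iqn}p_{\ell+n}.
\end{equation}
For $j<0$ the same identity holds with $b_\ell=-\sum_{n=j}^{-1}e^{-2iqn}p_{\ell+n}$. So a monomial $p_{\ell+j}$ in $\beta_\ell$ can be replaced by $e^{2iqj}p_\ell$, at the price of terms of higher degree. Without the phase factors, the same identity replaces $p_{\ell+j}$ by $p_\ell$ in $\varphi_\ell$.

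We do this first for all linear monomials and then for all quadratic ones. Their coefficients decay exponentially, which absorbs the number $|j|$ of terms. The resulting $\chi$ and $b$ are therefore quasilocal, with a smaller $\alpha$. Differentiation in $q$ brings only further powers of $|j|$, and $\partial_qT$ is quasilocal. This proves Eq.~(\ref{eq:nf}) and the decay estimates.

To identify the coefficients, take $v$ real with finite support. Then $\varphi_\ell$, $\beta_\ell$, $\chi_\ell$, $b_\ell$, and $\det T_\ell-1$ decay exponentially as $|\ell|\to\infty$. The new variables therefore describe the same asymptotic plane waves as the old ones, up to positive normalization factors. For $Z_\ell=e^{-iq\ell}z_\ell$, Eq.~(\ref{eq:z}) says that $Z_{\ell+1}$ is a positive multiple of $e^{i\varphi_\ell}(Z_\ell+e^{-2iq\ell}\beta_\ell\bar Z_\ell)$. Hence $Z_{+\infty}$ is a positive multiple of $e^{i\Phi}(Z_{-\infty}+\mathcal B\bar Z_{-\infty})$, where
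\begin{equation}
\Phi=\sum_\ell\varphi_\ell+O(\|v\|^2),\qquad \mathcal B=\sum_\ell e^{-2iq\ell}\beta_\ell+O\Big(\|v\|\sum_\ell|\beta_\ell|\Big).
\end{equation}

For complex solutions, $Z$ and $\bar Z$ become the independent amplitudes of $e^{iq\ell}$ and $e^{-iq\ell}$. Requiring that no wave arrives from the right gives $\mathcal R=-\bar{\mathcal B}$ and $\arg\mathcal T=\Phi$. Comparison with Eq.~(\ref{eq:first}) yields $\kappa$ and $A$. At $q_*$ we have $A=0$, so the error in $\mathcal B$ is $O(\|v\|^3)$. Comparison with Eq.~(\ref{eq:second}) then yields the $A_r$. \hfill$\square$

\section{Averaging over the disorder}\label{app:av}

We prove Lemma~\ref{lem:av} with the phase method of Refs.~\cite{PF,CS,JSS,SSB}. The new requirement is that the errors be measured against the backscattering strength $\delta$, which can be much smaller than $\eta$. We use $\eta^2\le\delta\le C\eta$ throughout.

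Let $\omega$ range over a cube $[-C,C]^{\mathbb Z}$ that contains the support of the disorder. Write $f_\ell=\cO(t)$ if $|f_\ell|\le Ct$ and if $f_\ell$ changes by at most $Cte^{-\alpha k}$ when the $\omega_j$ with $|j-\ell|\ge k$ are changed. By Eq.~(\ref{eq:rem}), the remainders in Eq.~(\ref{eq:nf}) are $\cO(\eta^3)$.

Apply Eq.~(\ref{eq:change}) once more, with $\chi=0$ and the constant $b=\eta^2A_0/(1-e^{-2iq})$. By Eq.~(\ref{eq:cob}) this subtracts $\eta^2A_0$ from $\beta_\ell$, so that
\begin{equation}\label{eq:final}
\varphi_\ell=\eta\kappa\omega_\ell+\eta^2\Theta_\ell+\cO(\eta^3),\qquad \beta_\ell=M_\ell+\rho_\ell,\qquad \rho_\ell=\cO(\eta^3).
\end{equation}
Here $\Theta_\ell=\sum_{r\ge0}\kappa_r\omega_\ell\omega_{\ell-r}=\cO(1)$ and $M_\ell=\cO(\delta)$. Both depend only on the sites $j\le\ell$. The average of $M_\ell$ over $\omega_\ell$ alone is zero.

The phase factor $w_\ell=\bar z_\ell/z_\ell$ and the modulus of $z_\ell$ obey
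\begin{align}
w_{\ell+1}&=e^{-2i(q+\varphi_\ell)}\frac{w_\ell+\bar\beta_\ell}{1+\beta_\ell w_\ell},\label{eq:w}\\
\ln|z_{\ell+1}/z_\ell|&=\tfrac12|\beta_\ell|^2+\re(\beta_\ell w_\ell)-\tfrac12\re(\beta_\ell^2w_\ell^2)+O(\delta^3).
\end{align}
Take $z_0$ uniform on the unit circle and independent of $\omega$. By Jensen's formula, the mean of $\ln|z_N|$ over $z_0$ differs from the logarithm of the norm of the $N$-step matrix by at most $\ln2$.

Let $\langle f\rangle$ denote a fixed generalized (Banach) limit of $N^{-1}\sum_{\ell=0}^{N-1}\EE f_\ell$ as $N\to\infty$. This average is linear, positive, and invariant under $\ell\to\ell+1$. We then have
\begin{equation}\label{eq:gamma}
1/\xi=\tfrac12\EE|M_0|^2+\re\langle\beta w\rangle-\tfrac12\re\langle\beta^2w^2\rangle+O(\eta\delta^2).
\end{equation}

\emph{Step 1: the phase hardly depends on the sites ahead.} Let $\tilde w_\ell$ be $w_\ell$ computed with $\omega_j=0$ for all $j\ge\ell$. It is independent of these $\omega_j$. For $m<\ell$, the replacement affects only the remainders in Eq.~(\ref{eq:final}). It changes $\varphi_m$ and $\beta_m$ by $O(\eta^3e^{-\alpha(\ell-m)})$. The map (\ref{eq:w}) has Lipschitz constant at most $1+C\eta\le e^{\alpha/2}$. Summing over $m$ gives
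\begin{equation}\label{eq:causal}
w_\ell=\tilde w_\ell+O(\eta^3).
\end{equation}

\emph{Step 2: decoupling.} For a stationary $f_\ell=\cO(1)$ and $n=1,2,3$, we claim that
\begin{equation}\label{eq:dec}
\langle fw^n\rangle=[\EE f+O(\eta)]\,\langle w^n\rangle+O(\delta).
\end{equation}
Take the conditional expectations of $f_\ell$ given $(\omega_j)_{j\ge\ell-k}$, and form their successive differences. This gives $f_\ell=\EE f+\sum_{k\ge0}f^{[k]}_\ell$. Each $f^{[k]}_\ell$ has zero mean, is $O(e^{-\alpha k})$, and depends only on the sites $j\ge\ell-k$.

Put $\tau_\ell=e^{-2i(q+\eta\kappa\omega_\ell)}$. By Eq.~(\ref{eq:w}), $w_{\ell+1}=\tau_\ell w_\ell+O(\delta)$. Together with Eq.~(\ref{eq:causal}), this gives
\begin{equation}
w_\ell=\tau_{\ell-1}\cdots\tau_{\ell-k}\,\tilde w_{\ell-k}+O((k+1)\delta),\qquad \ell\ge k .
\end{equation}
The variable $f^{[k]}_\ell(\tau_{\ell-1}\cdots\tau_{\ell-k})^n$ is independent of $\tilde w_{\ell-k}$. Its mean is $O(k\eta e^{-\alpha k})$, because the product of the $\tau$'s is within $O(k\eta)$ of a constant. Therefore
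\begin{equation}
\langle f^{[k]}w^n\rangle=O(k\eta e^{-\alpha k})\langle w^n\rangle+O((k+1)\delta e^{-\alpha k}).
\end{equation}
Summation over $k$ proves Eq.~(\ref{eq:dec}).

\emph{Step 3: the first harmonic.} Averaging $w_{\ell+1}=\tau_\ell\tilde w_\ell+O(\delta)$ gives $(1-\EE\tau)\langle w\rangle=O(\delta)$. Since $|1-\EE\tau|=2\sin q+O(\eta)$, we obtain $\langle w\rangle=O(\delta)$. Equation~(\ref{eq:dec}) then gives $\langle\rho w\rangle=O(\eta^3\delta)$. Also $\langle M\tilde w\rangle=0$, so Eq.~(\ref{eq:causal}) gives $\langle Mw\rangle=O(\eta^3\delta)$. Hence
\begin{equation}\label{eq:h1}
\langle\beta w\rangle=O(\eta^3\delta)=O(\eta\delta^2).
\end{equation}

\emph{Step 4: the second harmonic.} Squaring Eq.~(\ref{eq:w}) and expanding, we find
\begin{equation}
w_{\ell+1}^2=\tau_\ell^2w_\ell^2+e^{-4iq}\big[-4i\eta^2\Theta_\ell w_\ell^2+2\bar\beta_\ell w_\ell-2\beta_\ell w_\ell^3\big]+O(\eta\delta).
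\end{equation}
We average this term by term. By Eq.~(\ref{eq:causal}),
\begin{equation}
\langle\tau^2w^2\rangle=e^{-4iq}(1-8\kappa^2\eta^2)\langle w^2\rangle+O(\eta^3).
\end{equation}
By Eq.~(\ref{eq:dec}), $\langle\Theta w^2\rangle=\kappa_0\langle w^2\rangle+O(\eta)$. Since $\EE\beta=O(\eta^3)$, the same equation shows that $\langle\bar\beta w\rangle$ and $\langle\beta w^3\rangle$ are $O(\eta\delta)$. Thus
\begin{equation}
\big[e^{4iq}-(1-8\kappa^2\eta^2-4i\kappa_0\eta^2)\big]\langle w^2\rangle=O(\eta\delta).
\end{equation}

The coefficient $\kappa_0$ is real, so the number in parentheses has modulus $1-8\kappa^2\eta^2+O(\eta^4)$. The modulus of the square bracket is therefore at least $4\kappa^2\eta^2$. It is also at least $|e^{4iq}-1|-C\eta^2$. The forward scattering coefficient $\kappa=E/c$ is bounded away from zero on $I$, and so
\begin{equation}
|\langle w^2\rangle|\le\frac{C\eta\delta}{\eta^2+|q-\pi/2|}\le C\vartheta .
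\end{equation}
Equation~(\ref{eq:dec}) with $f=\beta^2/\delta^2$ now gives $\langle\beta^2w^2\rangle=O(\delta^2\vartheta)$. Inserting this and Eq.~(\ref{eq:h1}) into Eq.~(\ref{eq:gamma}) proves the first statement of the lemma.

\emph{Step 5: the anomalous window.} Let $|q-\pi/2|\le L\eta^2$ and $|A|\ge1/L$. Constants may now depend on $L$. Put $y_\ell=Aw_\ell/|A|$ and $Y_\ell=\kappa+|A|\,\im y_\ell$. Equations~(\ref{eq:gamma}), (\ref{eq:causal}), and (\ref{eq:h1}) give
\begin{equation}\label{eq:win}
1/\xi=\eta^2|A|^2\langle(\im y)^2\rangle+O(\eta^3).
\end{equation}
For any integer $n\ge1$, Eq.~(\ref{eq:w}) gives
\begin{equation}
y_{\ell+1}^{2n}=y_\ell^{2n}\exp\{-4in[\eta\omega_\ell Y_\ell+O(\eta^2)]\}.
\end{equation}
Expand the exponential and average with the help of Eq.~(\ref{eq:causal}). The term linear in $\omega_\ell$ drops out, and
\begin{equation}
8n^2\eta^2|\langle y^{2n}Y^2\rangle|\le Cn\eta^2+C_n\eta^3 .
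\end{equation}
On the other hand, $|y^{2n}-1|\le2n|\im y|$, so $|y^{2n}Y^2-\kappa^2|\le Cn|\im y|$. Combining the two estimates,
\begin{equation}
\kappa^2\le C/n+C_n\eta+Cn\langle|\im y|\rangle .
\end{equation}
Fix $n$ large and then take $\eta$ small. It follows that $\langle|\im y|\rangle$, and hence $\langle(\im y)^2\rangle$, is bounded away from zero. Equation~(\ref{eq:win}) gives the second statement. \hfill$\square$

\end{document}
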